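# Necessary and sufficient conditions for chaos synchronization of generalized Lorenz systems under diagonal linear feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies two identical generalized Lorenz systems with linear part $A$, coupled unidirectionally by a feedback matrix $K=\mathrm{diag}\{k_1,k_2,k_3\}$ with $k_1,k_3\ge0$. Under an explicit algebraic condition, the scheme is shown to synchronize uniformly along every master orbit if and only if $A-K$ is Hurwitz. The condition holds for all such gains in the Lü system and in the unified chaotic system with $\alpha\le0.8$. It holds in the whole unified family, including the Chen system, when $k_3\ge3/2$. For $K=kI$ the same equivalence is proven for global synchronization of all these systems. No bounds on the master orbit are assumed or estimated numerically.

## 1. Introduction

The generalized Lorenz system [2] contains the classical Lorenz, Chen and Lü systems and the unified chaotic system [3]. Wu, Chen and Cai [1] derived sufficient criteria for its synchronization by linear state error feedback, and these were extended to bidirectional coupling in [4]. The criteria of [1] are local, use a constant Lyapunov matrix, and require bounds on the master orbit, which are taken from simulations. The Chen system was later proven to be bounded [5,6]. Orbit bounds alone, however, do not identify the smallest synchronizing gain.

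Uniform transverse stability is governed by all invariant measures of the master [7]. The equilibrium at the origin therefore gives a necessary condition: $A-K$ must be Hurwitz. For the classical Lorenz system the largest Lyapunov exponent is known to be attained at the origin (see [8] and its references), which settles the linearized problem for $K=kI$. To the author's knowledge, no exact synchronization condition has been published for the Chen or Lü system.

This paper makes two contributions. First, the sufficient criteria of [1] for diagonal feedback are replaced by a necessary and sufficient one on a large explicit set of gains. For the Lü system coupled in the second variable, for example, the criterion $k_2>73.1$ of [1] becomes the exact condition $k_2>20$. Second, global criteria depending only on the parameters are obtained, and they are exact for $K=kI$.

The proofs use the known Duffing-type form of the equations (see [9]). They also use Leonov's idea of correcting a growth rate by a total derivative [10], and the related auxiliary-function method for time averages [11]. The new ingredients are a weighted average estimate (Lemma 2) and a master-dependent Lyapunov function that loses nothing at the origin.

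Section 2 describes the scheme, Section 3 proves the general criteria, Section 4 applies them to the typical systems, and Section 5 states what remains open.

## 2. The Synchronization Scheme

The master system is

$$\dot x=a(y-x),\qquad \dot y=rx+dy-xz,\qquad \dot z=xy-bz,\tag{1}$$

with linear part $A$. Every system of [1] with $a_{11}<0$ and $a_{12}\ne0$ takes this form after rescaling $y$ and $z$, which leaves a diagonal $K$ unchanged. The slave is

$$\begin{aligned}\dot X&=a(Y-X)+k_1(x-X),\\ \dot Y&=rX+dY-XZ+k_2(y-Y),\\ \dot Z&=XY-bZ+k_3(z-Z),\end{aligned}\tag{2}$$

where $k_1,k_3\ge0$ throughout. The typical systems are:

- the Chen system, $(a,b,r,d)=(35,3,-7,28)$;
- the Lü system, $(a,b,r,d)=(36,3,0,20)$;
- the unified system, $(a,b,r,d)=(10+25\alpha,\frac{8+\alpha}3,28-35\alpha,29\alpha-1)$ with $\alpha\in[0,1]$.

The unified system is the classical Lorenz system at $\alpha=0$ and the Chen system at $\alpha=1$. All of them satisfy the following standing assumption.

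**Assumption.** The numbers $b$, $m=a-b/2$, $N=a(r+d)$ and $\Delta=2(a-d)-b$ are positive.

**Definition 1.** The scheme achieves *uniform synchronization* if, for every master solution, the zero error is uniformly exponentially stable on $t\ge0$. It achieves *global synchronization* if, in addition, the error tends to zero exponentially for all initial states of both systems.

Put

$$a_1=a+k_1,\qquad s=k_2-d,\qquad B=b+k_3,\qquad D=a_1s-ar.$$

Then $A-K$ is Hurwitz exactly when $D>0$ and $a_1+s>0$. This is necessary for uniform synchronization, because $A-K$ is the linearized error matrix along the zero master solution.

***Remark 1.*** Uniform synchronization implies the uniform asymptotic stability used in [1]. That weaker property also fails along the zero solution when $A-K$ has an eigenvalue with positive real part. Exactness below always refers to all master orbits; an individual orbit may be synchronized by smaller gains.

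With $P=az$ and $p=P-x^2/2$, system (1) gives

$$\ddot x+(a-d)\dot x+(p-N+x^2/2)x=0,\qquad \dot p=mx^2-bp,\qquad \dot P=ax^2+x\dot x-bP.\tag{3}$$

The quadratic terms in (1) and (2) are orthogonal to the state, so all solutions exist for $t\ge0$.

## 3. Main Theoretical Results

The first lemma removes the boundedness hypothesis of [1]. Boundedness of the Chen system is known [5,6]; a proof is included because the explicit bound is needed.

**Lemma 1.** Every master solution is bounded. On its $\omega$-limit set $\Omega$ one has $p\ge0$ and $x^2\le4N$.

*Proof.* By (3), $p(t)\ge p(0)\exp(-bt)$, so $p\ge0$ on $\Omega$. Let

$$W_M=\dot x^2+(x^2-M)\left(p-N+\tfrac14(x^2+M)\right).$$

Differentiation gives

$$\dot W_M+bW_M=-\Delta\dot x^2+(x^2-M)\left[(m+\tfrac b4)x^2+b(\tfrac M4-N)\right].\tag{4}$$

Choose $M\ge4(N+|p(0)|+1)$ so large that $W_M(0)<0$. If $x^2\le M$, the right side of (4) is nonpositive. If $x^2>M$, then $W_M\ge(x^2-M)(1+x^2/4)$, so that side is at most a constant times $W_M$. Hence $W_M$ never becomes positive. This bounds $x$, then $p$, then $\dot x$.

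Suppose $W_{4N}>0$ somewhere on $\Omega$. Then $\max_\Omega W_M=0$ for some $M>4N$. Thus $x^2\le M$ on $\Omega$, and $\exp(bt)W_M$ is nonincreasing there. Along the backward orbit of a maximizing point, $W_M$ must vanish identically, and (4) gives $\dot x=0$ and $x^2=M$. This contradicts (3), since $p-N+M/2>0$. So $W_{4N}\le0$ on $\Omega$, which implies $x^2\le4N$. ■

For $h\in\mathbb R$, $Q>0$ and $\nu\in[\frac12,1]$, define

$$L=N+Q+\Delta\left(\frac{2a}9+\frac{m+b}{4\nu}\right),\qquad \Psi=\min\left\{0.77L^{3/2},\frac{4mNL}Q\right\},$$

$$G(h,Q,\nu)=\frac{h^2}a+\frac a9+\frac\Psi{m\Delta}.$$

Let $\langle\cdot\rangle$ denote the mean with respect to any invariant probability measure on $\Omega$. The time derivative of a $C^1$ function of the state has mean zero.

**Lemma 2.** With $R=P+Q$ and $\Lambda=\dot R/R$,

$$\left\langle\frac{(\dot x+hx)^2}R\right\rangle+\frac{\langle\Lambda^2\rangle}{4\nu}\le b\,G(h,Q,\nu)\left\langle\frac PR\right\rangle.\tag{5}$$

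*Proof.* Put $S=p+Q$ and

$$q=\frac pS,\quad \xi=\frac x{\sqrt S},\quad \eta=\frac{\dot x}{\sqrt S},\quad w=\xi^2,\quad \ell=\frac{\dot S}S=mw-bq,\quad \sigma=\max\{\ell,0\}.$$

On $\Omega$ one has $0\le q<1$ and $\sigma\le mw\le4mN/Q$. Also $\eta=\dot\xi+\ell\xi/2$, $\dot q=(1-q)\ell$ and $R=S(2+w)/2$.

*Step 1: a Hardy-type inequality.* Any continuous function of $p$ multiplied by $\ell$ is a time derivative. Hence, for continuous $\psi\ge0$ and continuous nondecreasing $\varphi$,

$$\langle\psi(p)\varphi(w)\ell\rangle=\langle\psi(p)[\varphi(w)-\varphi(bq/m)]\ell\rangle\ge0.\tag{6}$$

Now let $\varphi\ge0$ be continuous and $\Phi(w)=\int_0^w\varphi$. Since $w\varphi(w)\dot w$ is a time derivative, integration by parts and (6) give

$$\langle\varphi(w)\ell\xi\dot\xi\rangle=\frac b2\langle(1-q)\Phi(w)\ell\rangle\ge0.\tag{7}$$

Expanding $\eta^2$ therefore yields

$$\langle\varphi(w)\eta^2\rangle\ge\langle\varphi(w)\dot\xi^2\rangle+\tfrac14\langle\varphi(w)\ell^2w\rangle.\tag{8}$$

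*Step 2: a weighted energy balance.* By (3), the derivative of $x^2+[\dot x^2+x^4/4-(N+Q)x^2]/S$ equals

$$-[2(a-d)+\ell]\eta^2+(N+Q)\ell w-\tfrac14S\ell w^2.$$

Here $2(a-d)+\ell\ge\Delta+mw$. Moreover $\langle S\ell w^2\rangle\ge0$ by (6), and $m\langle w\eta^2\rangle\ge\frac14\langle\sigma^3w\rangle$ by (8). Thus

$$\Delta\langle\eta^2\rangle\le\left\langle w\left[(N+Q)\sigma-\tfrac14\sigma^3\right]\right\rangle.\tag{9}$$

*Step 3: the term $\Lambda^2$.* One has $\Lambda=\ell+2\xi\dot\xi/(2+w)$. The three terms of $\langle\Lambda^2\rangle$ satisfy

$$\langle\ell^2\rangle=m\langle\ell w\rangle\le m\langle\sigma w\rangle,\qquad \left\langle\frac{4\ell\xi\dot\xi}{2+w}\right\rangle\le b\langle\sigma w\rangle,\qquad \left\langle\frac{4w\dot\xi^2}{(2+w)^2}\right\rangle\le2\left\langle\frac{w\eta^2}{2+w}\right\rangle.$$

The second bound uses (7) and $\ln(1+w/2)\le w/2$, and the third uses (8). Since $\dot x^2/R=\eta^2-w\eta^2/(2+w)$ and $\nu\ge\frac12$,

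$$\left\langle\frac{\dot x^2}R\right\rangle+\frac{\langle\Lambda^2\rangle}{4\nu}\le\langle\eta^2\rangle+\frac{m+b}{4\nu}\langle\sigma w\rangle.\tag{10}$$

*Step 4: the remaining terms.* Let $J=\langle x\dot x/R\rangle$ and $\Pi=\langle P/R\rangle$. From $2\xi\eta=\dot w+\ell w$ and (6),

$$0\le J=\left\langle\frac{\ell w}{2+w}\right\rangle\le\left\langle\frac{m\sigma w}{2m+\sigma}\right\rangle\le\frac{\langle w(m+2\sigma)\rangle}9,\tag{11}$$

where the last inequality follows from $(m-\sigma)^2\ge0$. The identity $\langle\Lambda\rangle=0$ reads $a\langle x^2/R\rangle+J=b\Pi$. Hence

$$h^2\left\langle\frac{x^2}R\right\rangle+2hJ=\frac{bh^2}a\Pi+\left(a-\frac{(h-a)^2}a\right)J\le\frac{bh^2}a\Pi+aJ.\tag{12}$$

By (9)–(12), the left side of (5) is at most

$$\frac{bh^2}a\Pi+\left\langle w\left[\frac{am}9+\frac{L\sigma-\sigma^3/4}\Delta\right]\right\rangle.$$

Finally, $L\sigma-\sigma^3/4\le\Psi$, because $4/(3\sqrt3)<0.77$ and $\sigma\le4mN/Q$. Also $m\langle w\rangle=b\langle q\rangle\le b\Pi$. This proves (5). ■

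The following result gives the general local and global criteria.

**Theorem 1.** Let $D>0$. Suppose that $\beta>0$ and $\kappa\in\mathbb R$ are such that $\theta=a_1-\kappa$ and $\rho=s+\kappa$ satisfy

$$\beta\le\min\{\theta,\rho,B\},\qquad \beta\theta(\rho-\beta)\le(\theta-\beta)D.\tag{13}$$

(i) The scheme achieves uniform synchronization if

$$b\,G(a+\kappa,\beta\theta,1)\le4\beta\theta.\tag{14}$$

If also $\kappa=0$, the synchronization is global.

(ii) Suppose that $\kappa>0$, $B>\beta+2\kappa$ and $(k_1-k_3)^2\le2mk_3$. Put

$$\chi=\frac{2\kappa^2}{B-\beta-2\kappa},\qquad \nu=1-\frac\chi{\beta+\theta}.$$

The scheme achieves global synchronization if $\chi\le\theta/2$ and

$$b\,G(a+\kappa,\beta\theta/\nu,\nu)\le4\beta(\theta-\chi).\tag{15}$$

*Proof.* In case (i) put $\chi=0$ and $\nu=1$, so that (14) coincides with (15). In both cases let

$$Q=\beta\theta/\nu,\qquad \Gamma=\beta+\theta-\chi=\nu(\beta+\theta),\qquad H=\dot x+(a+\kappa)x.$$

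*Step 1: the Lyapunov function.* Let $e=X-x$ and $f=a(Z-z)$. The vector $(e,\dot e,f)$ is a constant invertible linear image of the error, and

$$\ddot e+(a_1+s)\dot e+(D+P)e+Xf=0,\qquad \dot f=-Bf+aye+X(\dot e+a_1e).$$

For

$$V=\tfrac12\left[(\dot e+\theta e)^2+(P+\theta\rho+D)e^2+f^2\right],$$

the terms in $X\dot ef$ cancel, and one obtains

$$\dot V=-\rho\dot e^2-\left[\theta(D+P)-\tfrac12\dot P\right]e^2-Bf^2+Hef+\kappa e^2f.\tag{16}$$

For the linearized error system, the last term is absent. Define the quadratic form

$$\mathcal D=-\rho\dot e^2-\left[\theta(D+P)-\chi P-\tfrac12\dot P\right]e^2-\beta f^2+Hef.$$

*Step 2: a pointwise growth rate.* Define a function $\lambda$ of the master state by

$$\Gamma\lambda=\frac{H^2}{4R}+\frac{\Lambda^2}{16\nu}+\frac{\beta\Lambda}2-\beta(\theta-\chi)\frac PR.\tag{17}$$

The two middle terms sum to at least $-\nu\beta^2$, and $0\le P/R<1$ on $\Omega$. Therefore $\mu=\lambda+\beta>0$ on $\Omega$. Using $\rho\ge\beta$ and completing squares gives

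$$2\lambda V-\mathcal D\ge\mu\left(\dot e+\frac{\lambda\theta e}\mu\right)^2+\mu\left(f-\frac{He}{2\mu}\right)^2+\left(c_1+c_2+\frac{\beta\theta^2\lambda-H^2/4}\mu\right)e^2,$$

where

$$c_1=\lambda\theta(\rho-\beta)+(\lambda+\theta)D,\qquad c_2=\lambda(P+\beta\theta)+(\theta-\chi)P-\tfrac12\dot P.$$

By (13), $\lambda>-\beta$ and $D>0$, one has $c_1>0$. Since $\Gamma Q=\beta\theta(\beta+\theta)$ and $P+\beta\theta\ge\nu R$,

$$\begin{aligned}\mu c_2+\beta\theta^2\lambda&=\lambda^2(P+\beta\theta)+\Gamma\lambda R+\beta(\theta-\chi)P-\tfrac12(\beta+\lambda)\Lambda R\\&\ge R\left(\Gamma\lambda-\frac{\Lambda^2}{16\nu}-\frac{\beta\Lambda}2\right)+\beta(\theta-\chi)P=\frac{H^2}4.\end{aligned}$$

Thus $2\lambda V-\mathcal D$ is positive definite on $\Omega$, and so is $V$. By compactness there is $\varepsilon>0$ such that, on a compact neighborhood of $\Omega$, the form $V$ is uniformly positive definite and

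$$\mathcal D\le2(\lambda-3\varepsilon)V.\tag{18}$$

The master remains in this neighborhood after some time $t_0$.

*Step 3: averaging.* Lemma 2, (15) and $\langle\Lambda\rangle=0$ give $\langle\lambda\rangle\le0$ for every invariant measure on $\Omega$. Consequently there is a constant $C$ with

$$\int_{t_1}^{t_2}\lambda\,dt\le C+\varepsilon(t_2-t_1),\qquad t_2\ge t_1\ge t_0.\tag{19}$$

Otherwise there would be intervals of unbounded length on which the average of $\lambda$ exceeds $\varepsilon$. A weak limit of their empirical measures would be an invariant measure on $\Omega$ with $\langle\lambda\rangle\ge\varepsilon$.

Choose $\varepsilon_1>0$ so that $\chi\varepsilon_1e^2\le2\varepsilon V$ on the neighborhood. Eventually $P\ge-\varepsilon_1$, and then the linearized system satisfies

$$\dot V\le\mathcal D+\chi\varepsilon_1e^2\le2(\lambda-2\varepsilon)V.\tag{20}$$

By (19) it is uniformly exponentially stable. The nonlinear remainder is quadratic in the error with constant coefficients, so uniform synchronization follows. If $\kappa=0$, then (20) holds for the full error system, and the synchronization is global.

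*Step 4: the cubic term in case (ii).* Put $\tilde P=aZ$ and $\tilde p=\tilde P-X^2/2$. From (2),

$$\dot{\tilde p}=-B\tilde p+k_3p+\left[\tfrac12k_3x^2-k_1xX+(m+k_1-\tfrac12k_3)X^2\right].$$

The bracket is nonnegative because $(k_1-k_3)^2\le2mk_3$. Hence $\liminf\tilde p\ge0$.

For large $t$, set $U=\sqrt{P+\varepsilon_1}$ and $\tilde U=\sqrt{\tilde P+\varepsilon_1}$. Then $x^2\le2U^2$ and $X^2\le2\tilde U^2$, so $e^2\le2(U+\tilde U)^2$, while $f=\tilde U^2-U^2$. We claim that

$$e^2(\kappa f-\chi U^2)\le(B-\beta)f^2.\tag{21}$$

This is clear if $\kappa f\le\chi U^2$. Otherwise, with $v=\tilde U-U$, it suffices that

$$(B-\beta-2\kappa)v^2-4\kappa Uv+2\chi U^2\ge0,$$

and the left side is a perfect square by the definition of $\chi$. Now (16), (18) and (21) give (20) for the full error system at all large times. Hence every error tends to zero exponentially. ■

Theorem 1 allows $D$ to be arbitrarily small, which leads to an exact criterion.

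**Theorem 2.** Fix $k_1,k_3\ge0$ and put $s_c=ar/a_1$. Suppose that, for some $\beta\in(0,B]$, the number $\theta=a_1+s_c-\beta$ is positive and

$$\frac1\theta+\frac1{a_1}\le\frac1\beta,\qquad b\,G(a+\beta-s_c,\beta\theta,1)\le4\beta\theta.\tag{22}$$

Then the scheme achieves uniform synchronization if and only if $A-K$ is Hurwitz, that is,

$$k_2>d+\frac{ar}{a+k_1}.\tag{23}$$

For every system satisfying the Assumption, the hypothesis holds for all $k_3\ge0$ once $k_1$ is sufficiently large.

*Proof.* Since $a_1+s_c>0$, the Hurwitz property is equivalent to $s>s_c$, which is (23). Necessity was shown in Section 2.

For sufficiency take $\kappa=\beta-s_c$. Then $\rho-\beta=D/a_1$, so (22) implies (13) and (14).

For the last assertion take $\beta=b$. As $k_1\to\infty$, one has $\theta\to\infty$, while $G$ stays bounded because $\Psi\le4mNL/Q$. ■

***Remark 2.*** Some hypothesis such as (22) is indispensable. Take $(a,b,r,d)=(100,3,-97,98)$ and $K=\mathrm{diag}\{0,1.2,0\}$. The Assumption holds and $A-K$ is Hurwitz. At the master equilibrium $(\sqrt3,\sqrt3,1)$, however, the linearized error has characteristic polynomial $\zeta^3+6.2\zeta^2+132.6\zeta+960$. It is unstable because $6.2\cdot132.6<960$.

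## 4. Applications

### 4.1. Verification of the algebraic condition

For $\nu=1$ write $L=L_0+Q$. The Lü system has $L_0<1224$ and $m\Delta=1000.5$. For the unified system,

$$N=270+615\alpha-150\alpha^2,\qquad m\Delta=\frac{(52+149\alpha)(58-25\alpha)}{18},$$

$$L_0-N=\frac{(58-25\alpha)(364+853\alpha)}{216}<186.3.$$

On $[0,1]$, $N$ and $L_0$ are increasing and $m\Delta$ is concave, so endpoint values bound them on each subinterval.

Each row of Table 1 fixes $\beta$, a value $\theta_0$ and a bound on $h^2/a+a/9$. It then evaluates $G$ at $Q=\beta\theta_0$, using $\Psi\le0.77L^{3/2}$. All entries are rounded in the safe direction.

**Table 1.** Bounds for condition (14).

| Row | System | $\beta$ | $\theta_0$ | $\frac{h^2}a+\frac a9\le$ | $L\le$ | $m\Delta\ge$ | $G\le$ | $\frac{4\beta\theta_0}b\ge$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $0\le\alpha\le0.3$ | $b$ | 30.6 | 25.5 | 671 | 167 | 105.7 | 122.4 |
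| 2 | $0.3\le\alpha\le0.6$ | $b$ | 29.1 | 33.9 | 843 | 271 | 103.5 | 116.4 |
| 3 | $0.6\le\alpha\le0.8$ | $b$ | 27 | 39.5 | 930 | 337 | 104.4 | 108 |
| 4 | $0.8\le\alpha\le1$ | $b+1.5$ | 23.5 | 65.7 | 1027 | 361 | 136 | 141 |
| 5 | Chen | 3 | 32 | 59.2 | 1017 | 368 | 127.1 | 128 |
| 6 | Chen | 3 | 30 | 49.7 | 1011 | 368 | 117 | 120 |
| 7 | Chen | 2.3 | 35 | 38.9 | 1002 | 368 | 105.3 | 107.3 |
| 8 | Lü | 3 | 33 | 46.3 | 1323 | 1000 | 83.4 | 132 |
| 9 | Lü | 1.6 | 36 | 40 | 1282 | 1000 | 75.4 | 76.8 |

**Lemma 3.** In each row, $bG(h,Q,1)\le4Q$ for all $Q\ge\beta\theta_0$ and all $h$ obeying the stated bound.

*Proof.* The table gives the inequality at $Q=\beta\theta_0$. For $Q\le10^4$, the derivative of $0.77b(L_0+Q)^{3/2}/(m\Delta)$ is at most $1.155\cdot3\cdot106/167<4$. For $Q\ge10^4$, the bounds $\Psi\le4mNL/Q$, $N\le735$ and $\Delta\ge11$ give $G<370$. ■

In every use of Table 1 in Sections 4.2–4.4, the inequality $1/\theta+1/a_1\le1/\beta$ follows from $\theta\ge\theta_0$ and $a_1\ge a$. Condition (13) then holds whenever $\beta\le B$ and $D\ge a_1(\rho-\beta)\ge0$.

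### 4.2. The classical Lorenz system and the unified chaotic system

**Proposition 1.** For the unified system, uniform synchronization is equivalent to (23) in each of the following cases:

(i) $0\le\alpha\le0.8$ and $k_1,k_3\ge0$;

(ii) $0\le\alpha\le1$, $k_1\ge0$ and $k_3\ge3/2$.

*Proof.* Apply Theorem 2 with $h=a+\beta-s_c$. Note that $s_c$ lies between $0$ and $r$.

- For $\alpha\le0.3$, take $\beta=b$. Then $a_1+s_c\ge2\sqrt{ar}\ge2\sqrt{280}$ and $|h|\le\max\{a+b,r-a-b\}$, so row 1 applies.
- For $0.3\le\alpha\le0.8$, take $\beta=b$. Here $0\le r\le a$, so $a_1+s_c\ge a+r=38-10\alpha$ and $0<h\le a+b$. Rows 2 and 3 apply.
- For $\alpha\ge0.8$ and $k_3\ge3/2$, take $\beta=b+3/2$. Here $r\le0$, so $a_1+s_c\ge a+r\ge28$ and $0<h\le60\alpha-13.5$. Row 4 applies.

Lemma 3 gives (22) in each case. ■

For the classical Lorenz system with $K=\mathrm{diag}\{k_1,0,0\}$, condition (23) reads $k_1>270$. The criterion of [1] requires $k_1>353.245$.

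### 4.3. The Chen system

**Proposition 2.** Let $k_1,k_3\ge0$ in the Chen system.

(i) If $k_3\ge3/2$, or $k_1\ge6$, or $k_2\ge26$, then uniform synchronization holds if and only if

$$k_2>28-\frac{245}{35+k_1}.$$

(ii) If $k_2\ge30.3$, the synchronization is global.

*Proof.* The case $k_3\ge3/2$ is part of Proposition 1. For $k_1\ge6$, Theorem 2 with $\beta=3$ has $\theta>32$ and $0<h<43.98$, so row 5 applies.

For $k_1<6$ and $k_2\ge26$, use Theorem 1(i) with $\beta=3$ and $\kappa=5$. Then $\theta\ge30$, $h=40$ and $D>a_1(s+2)=a_1(\rho-\beta)\ge0$, so row 6 applies.

For (ii), take $\kappa=0$ and $\beta=2.3$. Then $D>a_1s$ and $\rho=s\ge\beta$, so row 7 applies. ■

With feedback in the second variable alone, the gain $84.2$ of [1] is reduced to $26$, and $k_2>21$ is necessary. The gain $\mathrm{diag}\{14.3556,50,3.7\}$ of [1] has trace above $68$. Proposition 2 gives synchronizing gains with any trace above $22.5$, and no nonnegative diagonal gain with trace at most $21$ achieves uniform synchronization.

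### 4.4. The Lü system

**Proposition 3.** Let $k_1,k_3\ge0$ in the Lü system. Uniform synchronization holds if and only if $k_2>20$. It is global if $k_2\ge21.6$.

*Proof.* Here $s_c=0$. Theorem 2 with $\beta=3$ has $\theta\ge33$ and $h=39$, so row 8 applies. For the second statement, use Theorem 1(i) with $\kappa=0$, $\beta=1.6$ and row 9. ■

The local criterion of [1] for $K=\mathrm{diag}\{0,k_2,0\}$ is $k_2>73.1$.

### 4.5. Exact global synchronization for $K=kI$

The unstable eigenvalue of $A$ is

$$\lambda_u=\tfrac12\left(\sqrt{(a-d)^2+4N}-(a-d)\right).$$

It equals $(\sqrt{2989}-7)/2\approx23.836$ for the Chen system and $20$ for the Lü system.

**Proposition 4.** For the Lü system and for the unified system with any $\alpha\in[0,1]$, the coupling $K=kI$ achieves global synchronization if and only if $k>\lambda_u$.

*Proof.* Necessity is the Hurwitz condition. Let $k>\lambda_u$. Then $a_1=a+d+s$ and $B=b+d+s$, and $s$ exceeds the larger root of $D=s(s+a+d)-ar$. In particular, $s>0$ whenever $r\ge0$.

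*Case 1: $\alpha\le0.6$, or $s\ge3$.* Take $\kappa=0$ and $\beta=\rho=s$. Condition (13) holds because $a+d>0$ and $b+d>0$.

If $\alpha\le0.6$, then $Q=sa_1>ar\ge175$. Otherwise $a_1\ge44.4$, so $Q\ge133$. Rows 1–4 and 8 have $\beta\theta_0\le106$ and admit $h=a$. Lemma 3 and Theorem 1(i) give global synchronization.

*Case 2: $s<3$, for the Lü system or $\alpha\ge0.6$.* Take $\beta=\rho=3$ and $\kappa=3-s>0$. Then

$$\theta=a+d+2s-3,\qquad B-\beta-2\kappa=b+d+3s-9.$$

For $\alpha=0.8+\tau$ with $0\le\tau\le0.2$, the value of $D$ at $s=-21\tau$ is $\tau(182\tau-46.2)\le0$. Hence $s>-21\tau$. In the other two subcases $s>0$.

These bounds, together with $L\le N+Q+(L_0-N)/\nu$, give Table 2.

**Table 2.** Bounds for condition (15).

| System | $\kappa<$ | $B-\beta-2\kappa>$ | $\chi<$ | $\theta\in$ | $\nu>$ | $Q<$ | $L<$ | $G<$ | $4(\theta-\chi)>$ |
|---|---|---|---|---|---|---|---|---|---|
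| $0.6\le\alpha\le0.8$ | 3 | 10.2 | 1.8 | $(38.4,55.2)$ | 0.95 | 175 | 1038 | 116.2 | 146.4 |
| $0.8\le\alpha\le1$ | 7.2 | 9.39 | 11.1 | $(49.2,66)$ | 0.78 | 254 | 1228 | 146.7 | 152.4 |
| Lü | 3 | 14 | 1.3 | $(53,59)$ | 0.97 | 183 | 1423 | 87.7 | 206.8 |

Since $b\le\beta$, the last two columns imply (15). The other hypotheses of Theorem 1(ii) follow from the table and $k_1=k_3$. ■

## 5. Conclusion

For large explicit families of diagonal gains, uniform synchronization of generalized Lorenz systems is decided exactly by the matrix $A-K$. For $K=kI$, the same holds globally for the Lü system and the entire unified family.

Two gaps remain. First, for the Chen system with $k_1,k_3\ge0$, the Hurwitz gains with $k_1<6$, $k_2<26$ and $k_3<3/2$ are not settled here. A corresponding restriction on $k_3$ appears for $0.8<\alpha<1$. Second, with feedback in the second variable alone, the global threshold is only located in $[21,30.3]$ for the Chen system and in $[20,21.6]$ for the Lü system.
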